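\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Bounded graphs over conical shrinkers]{A short proof of Song's theorem:
bounded graphical flows over asymptotically conical shrinkers are trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song proved that a rescaled mean curvature flow which is a global graph over an
asymptotically conical shrinker, with small $C^1$ norm and time-integrable $C^0$
norm, either equals the shrinker or is asymptotic to an eigenfunction of the
linearized operator. We give a short proof of a stronger statement: the first
alternative always holds, and time integrability is not needed. The proof uses
one weighted energy inequality, with a bounded weight.
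\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma^n\subset\R^{n+1}$ be a smooth, properly embedded hypersurface without
boundary, with metric $g$, unit normal $\nu$, second fundamental form $A=d\nu$
and $H=\operatorname{tr}A$. We assume that $\Sigma$ is an \emph{asymptotically
conical shrinker}. This means that $H=\frac12\ip{x}{\nu}$ and that, as
$s\downarrow0$, $s\Sigma$ converges in
$C^\infty_{\rm loc}(\R^{n+1}\setminus\{0\})$ to a regular cone, that is, the cone
over a nonempty smooth closed hypersurface of the unit sphere.

Throughout, $u$ is a smooth function on $\Sigma\times[0,\infty)$ whose normal
graphs $X=x+u\nu$ move by rescaled mean curvature flow,
$(\partial_tX)^\perp=\vec H+\frac12X^\perp$. As in \cite{Song}, $C^k$ norms are
the unweighted intrinsic ones, $d\tilde\mu=e^{-|x|^2/4}d\mu$, and
$L=\Delta-\frac12\ip{x}{\nabla\,\cdot\,}+|A|^2+\frac12$.

\begin{theorem}[Song {\cite[Theorem 1.1]{Song}}]\label{song}
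For sufficiently small $\varepsilon>0$, suppose that
\[
 \sup_{t\ge0}\|u(t)\|_{C^1(\Sigma)}<\varepsilon,\qquad
 \int_0^\infty\|u(t)\|_{C^0(\Sigma)}\,dt<\infty .
\]
Then either $u\equiv0$, or there is a nonzero eigenfunction $\varphi_*$, with
$L\varphi_*=\lambda_*\varphi_*$, such that $e^{-\lambda_*t}u(t)\to\varphi_*$ in
$W^{m,2}(\Sigma,d\tilde\mu)$ for every $m\ge0$ and in
$C^\infty_{\rm loc}(\Sigma)$.
\end{theorem}

We prove the following.

\begin{theorem}\label{main}
If $|u|+|\nabla u|$ is bounded and $|u||A|<1$ on $\Sigma\times[0,\infty)$, then
$u\equiv0$.
\end{theorem}

Since $A$ is bounded, Theorem~\ref{main} implies Theorem~\ref{song} for every
$\varepsilon$ with $\varepsilon\sup|A|\le1$. It also implies Song's rigidity
result \cite[Corollary 1.2]{Song}, without its decay hypothesis.

The idea is that undoing the rescaling multiplies heights by $e^{-t/2}$. A graph
of bounded height therefore becomes a mean curvature flow that agrees with the
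shrinking flow at the singular time. Away from the origin both flows have bounded
geometry up to that time, and there an energy argument run backwards shows that
they agreed earlier.

The hyperplane illustrates why no eigenfunction can appear. Its modes are
$e^{(1-d)/2\,\cdot\, t}p_d(x)$, with $p_d$ a Hermite polynomial of degree $d$, and
each of them is unbounded in space or in time. There is no conflict with the flows
with prescribed asymptotics in \cite{CLSZ}, or with the local example in
\cite{Song}. At each time, those are graphs over only a bounded part of $\Sigma$.

\subsection*{Previous work}
The only earlier proof of Theorem~\ref{song} that I know is Song's. It first
bounds every $C^k$ norm of $u$ by an earlier $C^0$ norm, using a noncompact
maximum principle. It then bounds a frequency function, following \cite{DH1},
and shows that the frequency tends to an eigenvalue. Next it controls the other
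spectral projections and integrates an equation for the leading one. Finally it
upgrades the convergence, using weighted energy estimates of all orders and a
compact embedding.

Our argument belongs instead to the theory of backward uniqueness in exterior
domains, due to Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. Wang \cite{Wang}
adapted that theory to show that two shrinkers with the same asymptotic cone
coincide. Daniels-Holgate and Hershkovits \cite{DH2} treated compact flows with
asymptotically conical singularities. These proofs use one Carleman inequality to
obtain Gaussian decay, and then a second one whose weight grows like a Gaussian.
In a half-space, Wu and Zhang \cite{WZ} need only one inequality, with a weight
that is singular in time and takes much longer to verify than ours.

\subsection*{What is new}
There are two new points. The first is the observation that Song's hypotheses
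lead to an exterior backward uniqueness problem. This removes all the steps of
Song's proof listed above. The second is the bounded weight \eqref{weight}, which
solves that problem directly: it needs no preliminary decay estimate and is
checked in a few lines. Its general shape, a function of time vanishing initially
times a function of space, is borrowed from \cite{ESS}. The inequality in Step~2
is a standard computation \cite{EF,ESS,Wang}. We write it in the form of
\cite[Lemma 4.1]{Tao} and include its proof.

No backward uniqueness theorem and no result of \cite{Song} is used. We rely on
three classical facts. In the first two, $f$ is a smooth solution on
$B_r\times(-r^2,0]\subset\R^n\times\R$ of a parabolic equation
$f_t=\alpha^{ij}(z,t,f,Df)f_{ij}+b(z,t,f,Df)$.
\begin{enumerate}
\item[(I)] \emph{Interior estimates} (the H\"older gradient estimate and Schauder
theory \cite[Chapters XII and IV]{Lieb}). Suppose that $f$ and $Df$ are bounded,
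that $(\alpha^{ij})$ is uniformly positive definite, and that $\alpha^{ij}$, $b$
and their derivatives are bounded for the relevant values of $(f,Df)$. Then each
derivative of $f$ at $(0,0)$ is bounded in terms of these data and $r$.
\item[(II)] \emph{Analyticity} \cite{Fr}. If $\alpha^{ij}$ and $b$ are real
analytic, then $f(\cdot,t)$ is real analytic for each $t\in(-r^2,0)$.
\item[(III)] \emph{Avoidance} \cite[Section 2.2]{Man}. The distance between two
properly embedded mean curvature flows, one of them compact, is nondecreasing.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1. Undo the rescaling}
Let $\Lambda=\sup(|u|+|\nabla u|)$. For $\tau=-e^{-t}\in[-1,0)$ put
\[
 \Sigma_\tau=\sqrt{-\tau}\,\Sigma,\qquad
 w(y,\tau)=\sqrt{-\tau}\;u\bigl(y/\sqrt{-\tau},\,t\bigr)\quad(y\in\Sigma_\tau).
\]
Both $\Sigma_\tau$ and the normal graph of $w$ over it move by mean curvature,
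and
\begin{equation}\label{small}
 |w|\le\Lambda\sqrt{-\tau},\qquad |\nabla w|\le\Lambda .
\end{equation}
Until Step~5, all geometric quantities refer to $\Sigma_\tau$. We write
$\partial_\tau$ for the derivative along the normal motion, so that
$\partial_\tau y=-H\nu$, $\partial_\tau\nu=\nabla H$ and
$\partial_\tau g=-2HA$. We set $P=\partial_\tau-\Delta$. Convergence to the cone
and scaling give, uniformly in $\tau$,
\begin{equation}\label{cone}
 |\nabla^jA|\le C_j|y|^{-1-j},\qquad
 \operatorname{Area}(\Sigma_\tau\cap B_r)\le Cr^n\quad(r\ge1).
\end{equation}
The shrinker equation gives $|\ip y\nu|=2|\tau H|\le C/|y|$. So we can fix
$R\ge2$ such that
\[
 \Lambda|A|\le\frac12,\qquad \ip y\nu^2\le\frac{|y|^2}2,\qquad
 |\ip y\nu|\,|A|\le\frac{R^2}{2|y|^2}
 \qquad\text{whenever }|y|\ge \frac R2 .
\]
Fix any $\tau_0\in(-1,0)$, and put
\[
 Q=\{(y,\tau):\ \tau_0\le\tau<0,\ y\in\Sigma_\tau,\ |y|\ge R\},\qquad
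 \rho=\sqrt{|y|^2+R^2}.
\]
On $Q$ we have $\rho^2\le2|y|^2$ and
$|\nabla\rho|^2=(|y|^2-\ip y\nu^2)/\rho^2$. Hence
\begin{equation}\label{rho}
 \frac14\le|\nabla\rho|^2\le1-\frac{R^2}{2|y|^2},\qquad
 \rho\,\nabla^2\rho=g-d\rho\otimes d\rho-\ip y\nu A\ \ge\ 0 .
\end{equation}

Call a function or tensor \emph{tame} if it and each of its iterated derivatives
under $\nabla$ and $\partial_\tau$ is bounded on $Q$. By \eqref{cone} and the
evolution equations, $\nu$ and $A$ are tame. So are $\nabla\rho$ and
$\partial_\tau\rho$, because the Euclidean derivatives of $\rho$ of positive
order are bounded.

The graph $Y=y+w\nu$ has metric $\gamma=(1+wA)^2+dw\otimes dw$ and normal
direction $\nu-\xi$, where $\xi=(1+wA)^{-1}\nabla w$. Its equation of motion
$\ip{\partial_\tau Y-\gamma^{ij}\nabla_i\nabla_jY}{\nu-\xi}=0$ reads, in a
$g$-orthonormal frame,
\begin{gather*}
 \partial_\tau w=\gamma^{ij}\nabla_i\nabla_jw+b,\\
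 b=H+w\ip{\nabla H}{\xi}-\gamma^{ij}\bigl(A_{ij}+wA_{ik}A_{kj}
   +2w_iA_{jk}\xi_k+w\nabla_iA_{jk}\,\xi_k\bigr).
\end{gather*}
Around a point of $Q$, take graph coordinates over the tangent plane and carry
them backwards by the normal motion. By \eqref{small} and \eqref{cone}, fact~(I)
applies in these coordinates, on a cylinder of fixed size and with uniform data.
Thus $w$ is tame. Since $\gamma-g$ and $b$ vanish when $(w,\nabla w)=0$, it
follows that $|Pw|\le C(|w|+|\nabla w|)$ on $Q$.

Choose a smooth function $\chi(y)$ that vanishes near $\overline{B_R}$ and equals
$1$ outside $B_{2R}$, and set
\[
 v=\chi\,e^{-\rho}\,w .
\]
Then $v$ and its derivatives are $O(e^{-\rho})$, and the product rule gives
\begin{equation}\label{Pv}
 (Pv)^2\le C\bigl(v^2+|\nabla v|^2+\mathbf 1_{\{|y|\le2R\}}\bigr)
 \qquad\text{on }Q.
\end{equation}

\subsection*{Step 2. A weighted energy inequality}
All spatial integrals below are over $\Sigma_\tau\setminus B_R$.

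\begin{lemma}
Let $\phi$ be tame, and put
\[
 dm=e^\phi d\mu,\qquad
 F=\partial_\tau\phi+\Delta\phi+|\nabla\phi|^2-H^2,\qquad
 E(\tau)=\int\bigl(|\nabla v|^2-\tfrac12Fv^2\bigr)\,dm .
\]
Then, with $S=\nabla^2\phi-HA$,
\[
 E'\le\int\Bigl(\tfrac12(Pv)^2-2S(\nabla v,\nabla v)-\tfrac12(PF)v^2\Bigr)dm .
\]
\end{lemma}

\begin{proof}
The function $v$ vanishes near $|y|=R$ and decays exponentially with its
derivatives, while area grows polynomially. So we may differentiate under the
integral and integrate by parts.

Let $Z=\partial_\tau+\nabla\phi\cdot\nabla$ and
$\mathcal L=\Delta+\nabla\phi\cdot\nabla$. Then $P=Z-\mathcal L$, and
\[
 \int\ip{\nabla f_1}{\nabla f_2}\,dm=-\int f_1\,\mathcal Lf_2\,dm,\qquad
 \frac{d}{d\tau}\int f\,dm=\int(Z+F)f\,dm .
\]
With $\eta=Zv+\frac12Fv$, the product rule gives
\begin{align*}
 (Z+F)|\nabla v|^2&=2\ip{\nabla\eta}{\nabla v}
   -\tfrac12\ip{\nabla F}{\nabla (v^2)}-2S(\nabla v,\nabla v),\\
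 (Z+F)\bigl(\tfrac12Fv^2\bigr)&=Fv\eta+\tfrac12(ZF)v^2 .
\end{align*}
Subtract, integrate by parts, and use $\mathcal Lv+\frac12Fv=\eta-Pv$. This
yields
\[
 E'=\int\Bigl(-2\eta(\eta-Pv)-2S(\nabla v,\nabla v)-\tfrac12(PF)v^2\Bigr)dm .
\]
Finally, $-2\eta(\eta-Pv)\le\frac12(Pv)^2$.
\end{proof}

\subsection*{Step 3. The weight}
Let $K,N,\lambda\ge1$. In this step, $C$ is independent of all three. Put
\begin{equation}\label{weight}
 \phi=\lambda\,(a\psi-N\tau),\qquad
 a(\tau)=e^{K\tau}-e^{K\tau_0},\qquad
 \psi=\lambda\bigl(1-e^{-\rho/\lambda}\bigr).
\end{equation}
The time factor satisfies $0\le a\le1$, $Ka\le a'\le K$ and $a''=Ka'$. The space
factor satisfies $0\le\psi\le\min(\rho,\lambda)$, and $\psi\to\rho$ pointwise as
$\lambda\to\infty$. Its derivatives $\nabla\psi=e^{-\rho/\lambda}\nabla\rho$ and
$\partial_\tau\psi=e^{-\rho/\lambda}\partial_\tau\rho$ are tame, uniformly in
$\lambda$. In particular $\phi$ is tame for each choice of the parameters.
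By \eqref{rho},
\begin{equation}\label{hess}
 S=a\,e^{-\rho/\lambda}\bigl(\lambda\nabla^2\rho-d\rho\otimes d\rho\bigr)-HA
 \ \ge\ -Cg .
\end{equation}

Let $q=|\nabla\psi|^2=e^{-2\rho/\lambda}|\nabla\rho|^2$. Since
$|\nabla\rho|^2\ge\frac14$, we have $|Pq|\le Ce^{-2\rho/\lambda}\le Cq$. We apply
$P-K$ term by term to
\[
 F=-\lambda N+\lambda a'\psi+\lambda^2a^2q
   +\bigl[\lambda a(\partial_\tau\psi+\Delta\psi)-H^2\bigr].
\]
The first term gives $K\lambda N$, and the bracket gives at least $-CK\lambda$.
For the other two terms, if $K$ is large,
\begin{align*}
 (P-K)(a'\psi)&=a'P\psi\ge-CK,\\
 (P-K)(a^2q)&=a(2a'-Ka)q+a^2Pq\ge a^2(K-C)q\ge0 .
\end{align*}
Hence $(P-K)F\ge K\lambda(N-C)$. Fix $N$ so large that
\begin{equation}\label{PF}
 (P-K)F\ge K .
\end{equation}
The Lemma, \eqref{hess} and \eqref{PF} now give
\begin{equation}\label{key}
 E'-KE\le\int\Bigl(\tfrac12(Pv)^2-(K-C)|\nabla v|^2-\tfrac K2v^2\Bigr)dm .
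\end{equation}

\subsection*{Step 4. Let $\lambda\to\infty$}
Put $\beta=3R+N$, so that $\phi\le\beta\lambda$ where $|y|\le2R$. By \eqref{Pv}
and \eqref{key}, we can fix $K$, independently of $\lambda$, so that
\begin{equation}\label{ode}
 E'-KE+\int v^2\,dm\le Ce^{\beta\lambda}.
\end{equation}
From now on $C$ may depend on $K$ and $N$, but not on $\lambda$.

At $\tau=\tau_0$ we have $a=0$, so $\phi\le N\lambda$ and $F\ge-C\lambda$. Thus
$E(\tau_0)\le C\lambda e^{N\lambda}\le Ce^{\beta\lambda}$. At the other end,
\eqref{small} gives $\int v^2d\mu\le C|\tau|$. For fixed $\lambda$ the functions
$F$ and $\phi$ are bounded, so $\liminf_{\tau\uparrow0}E(\tau)\ge0$.

Multiply \eqref{ode} by $e^{-K\tau}\in[1,e^K]$ and integrate over $[\tau_0,0)$.
Since $\phi\ge\lambda a\psi$, we obtain
\[
 \int_{\tau_0}^0\!\int v^2\,e^{\lambda(a\psi-\beta)}\,d\mu\,d\tau\le C
 \qquad\text{for all }\lambda\ge1 .
\]
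As $\lambda\to\infty$, the exponential tends to $\infty$ wherever $a\rho>\beta$.
By Fatou's lemma, $v=0$ on that open set. Now $a(\tau)>0$ for $\tau>\tau_0$, and
$\tau_0\in(-1,0)$ was arbitrary. So $w(\cdot,\tau)$ has compact support for every
$\tau\in(-1,0)$. Equivalently, $u(\cdot,t)$ has compact support for every $t>0$.

\subsection*{Step 5. Conclusion}
Locally, $\Sigma$ is a graph over a plane and a stationary solution of the
rescaled flow, so it is real analytic by (II). Since $|u||A|<1$, the rescaled
flow equation for $u$ is then a quasilinear parabolic equation with analytic
coefficients. By (II) again, $u(\cdot,t)$ is real analytic for $t>0$. Having
compact support, it vanishes on every noncompact component of $\Sigma$.

There are no compact components. Indeed, suppose that $\Sigma'$ is one. As
$\Sigma$ is unbounded, it has another component $\Sigma''$. The distance between
the flows $\sqrt{-\tau}\,\Sigma'$ and $\sqrt{-\tau}\,\Sigma''$ is then a positive
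multiple of $\sqrt{-\tau}$, which contradicts (III).

Hence $u(\cdot,t)=0$ for all $t>0$, and for $t=0$ by continuity. This proves
Theorem~\ref{main}, and with it Theorem~\ref{song}. \qed

\end{document}
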